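\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\GL{\mathsf{GL}}
\newcommand\SL{\mathsf{SL}}
\newcommand\Aff{\mathsf{Aff}}
\newcommand\Mat{\mathsf{M}}
\newcommand\Gr{\mathcal{G}}
\newcommand\one{\mathbf{1}}

\begin{document}

\title{Proper affine actions and the reflection group trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finitely generated group $\pi$ act properly and cocompactly on a
locally finite graph $\Gr$, and let $A$ be a group. We prove that the
graph-wreath product $A\wr_\Gr\pi$ acts properly and faithfully on some
real affine space if and only if $A$ and $\pi$ do. Consequently Davis's
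reflection group trick preserves the class of fundamental groups of
complete affine manifolds: every such group with a finite classifying
space is a retract of one which is also the fundamental group of a closed
aspherical manifold. The proof converts properness into the growth of a
second derivative of a matrix coefficient.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A complete affine manifold is the quotient of $\R^n$ by a group of affine
transformations acting freely and properly. In~\cite{Milnor}, Milnor posed
the problem of deciding which groups arise in this way. Call a group
{\em affinely proper\/} if it is isomorphic to a subgroup of some
$\Aff(\R^n)$ which acts properly on $\R^n$. Milnor's problem then asks for
the torsion-free affinely proper groups.

Milnor showed that torsion-free virtually polycyclic groups occur.
Margulis~\cite{Margulis} added the nonabelian free groups, and
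Abels-Margulis-Soifer~\cite{AMS} and Smilga~\cite{Smilga} found proper
actions of free groups with many other linear parts.
Danciger-Gu\'eritaud-Kassel~\cite{DGK} proved that finitely generated
right-angled Coxeter groups, and hence virtually special groups, are
affinely proper. See~\cite{DDGS} for a survey.

None of these constructions accepts an arbitrary affinely proper group as
its input. The standard construction of that kind in the topology of
aspherical manifolds is Davis's {\em reflection group
trick\/}~\cite{Davis,DavisBook}. It turns a compact aspherical manifold $Y$
with boundary into a closed aspherical manifold retracting onto $Y$. The
resulting group is virtually a semidirect product $W\rtimes\pi_1(Y)$, where
$W$ is a right-angled Coxeter group. When $\pi_1(Y)$ is infinite, $W$ is
infinitely generated, and~\cite{DGK} does not apply even to $W$.

This paper settles Milnor's problem for all groups produced by the trick,
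in terms of the input. With little extra work we replace the groups of
order two which generate $W$ by copies of any group $A$. The resulting
group $A\wr_\Gr\pi$ is the {\em graph-wreath product\/}
(see~\cite{KM} and \S\ref{sec:words}).

\begin{thm*}
Let $\pi$ be a finitely generated group acting on a nonempty locally finite
simplicial graph $\Gr$, with finite vertex stabilizers and finitely many
orbits of vertices. Let $A$ be a group.
\begin{itemize}
\item $A\wr_\Gr\pi$ is affinely proper if and only if $A$ and $\pi$ are.
\item If $A$ and $\pi$ have faithful proper actions by elements of groups
$\GL_n(\Z)\ltimes\Z^n$, then so does $A\wr_\Gr\pi$.
\end{itemize}
\end{thm*}

Local finiteness cannot be dropped. The complete graph on $\Z$ gives the
wreath product $\Z\wr\Z$. This contains free abelian groups of every finite
rank, so it acts properly on no $\R^n$.

\begin{corollary*}
Let $Y$ be a compact aspherical PL manifold with nonempty boundary, and let
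$M$ be a closed aspherical manifold obtained from $Y$ by the reflection
group trick. Then $M$ is homotopy equivalent to a complete affine manifold
if and only if $Y$ is.
\end{corollary*}

Thus an affinely proper group with a finite classifying space is always a
retract of an affinely proper closed aspherical manifold group. These
results do not characterize affinely proper groups, so Milnor's problem
remains open in general. The actions we construct are far from cocompact,
and they say nothing about Auslander's conjecture.

Our method belongs to a line of work relating properness to the
infinitesimal variation of lengths. Goldman-Margulis~\cite{GM} interpreted
Margulis's invariant as the derivative of a geodesic length,
and~\cite{DGK} obtains proper actions by differentiating families of
Tits-Vinberg representations~\cite{Vinberg}. We use a coarse form of this
principle, which also has a converse: a group acts properly on some affine
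space if and only if it has a polynomial family of representations
$\rho=\rho_0+t\rho_1+t^2\rho_2+\cdots$ with
\begin{equation*}
\frac{\Vert\rho_1(\gamma)\Vert+\Vert\rho_2(\gamma)\Vert}
{\Vert\rho_0(\gamma)\Vert}\longrightarrow\infty .
\end{equation*}
First derivatives can cancel along a long word. We therefore pass to a
tensor square, where a suitable matrix coefficient is even in $t$ and has a
large positive second derivative. These coefficients serve as the
off-diagonal entries of an infinite Cartan matrix of finite rank.

Representations of Tits-Vinberg type were used to prove linearity of graph
products over finite graphs by Hsu-Wise~\cite{HW} and
Berlai-de~la~Nuez~Gonz\'alez~\cite{BG}. Symmetric squares were used to make
free products discrete by Danciger-Gu\'eritaud-Kassel~\cite{DGK2}.

In \S\ref{sec:def} we pass between proper actions and polynomial families.
In \S\ref{sec:gw} we construct a family of representations of
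$A\wr_\Gr\pi$. Its matrix coefficients are estimated in \S\ref{sec:pos},
and the Theorem is proved in \S\ref{sec:proper}. The Corollary and some
examples appear in \S\ref{sec:davis}.

\section*{Notation and Terminology}

An action is {\em proper\/} if, for each compact $K$, only finitely many
group elements $\gamma$ satisfy $\gamma K\cap K\neq\emptyset$. A real
function on a set {\em tends to infinity\/} if each of its sublevel sets is
finite. Matrices carry the Hilbert-Schmidt norm, and $\one$ denotes an
identity matrix.

A {\em polynomial family\/} is a homomorphism
$\rho:\Gamma\to\GL_N(\R[t])$. The coefficient of $t^j$ in $\rho(\gamma)$ is
written $\rho_j(\gamma)$. Thus $\rho_0$ is a representation of $\Gamma$.

If a subgroup of finite index in $\Gamma$ is affinely proper, then so is
$\Gamma$, by the induced action. Induction preserves integrality of the
coefficients.

\section{Affine actions and deformations}\label{sec:def}

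\subsection{The action on jets}
Let $\rho:\Gamma\to\GL_N(\R[t])$ be a polynomial family. The group $\Gamma$
acts affinely on
\begin{equation*}
J:=\{\one+tZ_1+t^2Z_2\mid Z_1,Z_2\in\Mat_N(\R)\}
\end{equation*}
by
\begin{equation*}
\gamma\cdot Z:=\rho(\gamma)\,Z\,\rho_0(\gamma)^{-1}\pmod{t^3}.
\end{equation*}

\begin{lemma}\label{lem:jets}
If $(\Vert\rho_1\Vert+\Vert\rho_2\Vert)/\Vert\rho_0\Vert$ tends to infinity
on a subgroup $\Gamma'\subset\Gamma$, then $\Gamma'$ acts properly on $J$.
\end{lemma}

\begin{proof}
Suppose $\gamma\cdot Z=Z'$ with $Z,Z'$ in a compact set $K$. Then
$\rho(\gamma)=Z'\rho_0(\gamma)Z^{-1}$ modulo $t^3$. The first three
coefficients of $Z'$ and $Z^{-1}$ are bounded in terms of $K$. Hence so is
the ratio in the statement.
\end{proof}

\subsection{The exterior algebra}
Let $H\subset\Aff(\R^n)$ act properly, and write $g\in H$ as
$x\mapsto L_gx+b_g$. Define operators on the exterior algebra
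$\bigwedge\R^n$ by
\begin{equation*}
\tau(g):=\textstyle\bigwedge L_g,\qquad
\upsilon(g):=b_g\wedge\tau(g).
\end{equation*}
The identity $b_{gh}=b_g+L_gb_h$ gives
$\upsilon(gh)=\upsilon(g)\tau(h)+\tau(g)\upsilon(h)$. Therefore
\begin{equation*}
T(g):=\begin{bmatrix}\tau(g)&t\,\upsilon(g)\\0&\tau(g)\end{bmatrix}
\end{equation*}
is a polynomial family. The next lemma is the converse to
Lemma~\ref{lem:jets}.

\begin{lemma}\label{lem:exterior}
The function $D:=\Vert\upsilon\Vert/\Vert\tau\Vert$ tends to infinity on
$H$.
\end{lemma}

\begin{proof}
Choose orthonormal bases $e_i$ and $e_i'$ with $L_ge_i=s_ie_i'$ and
$s_i>0$. Write $b_g=\sum b_ie_i'$. Put $m_i=\max(1,s_i)$ and $m=\prod m_i$.
Then
\begin{equation*}
\Vert\tau(g)\Vert^2=\prod(1+s_i^2)\le 2^nm^2 .
\end{equation*}
Apply $\upsilon(g)$ to the wedge product of those $e_j$ with $j\ne i$ and
$s_j>1$. One coordinate of the result is $\pm b_im/m_i$. Hence
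$\vert b_i\vert\le 2^{n/2}D(g)\,m_i$. It follows that the points
\begin{equation*}
x=-\sum_{s_i>1}\frac{b_i}{s_i}\,e_i,\qquad gx=\sum_{s_i\le1}b_ie_i'
\end{equation*}
both have norm at most $\sqrt n\,2^{n/2}D(g)$. Since $H$ acts properly,
each sublevel set of $D$ is finite.
\end{proof}

\subsection{Majorants}
In this subsection all expressions are taken modulo $t^3$. They may also
depend polynomially on a family of further indeterminates $z_e$.

A {\em majorant\/} is an expression $m=m_0+t^2m_2$, where $m_0$ and $m_2$
are polynomials in the $z_e$ with nonnegative coefficients. Write
$m\preceq m'$ if $m'-m$ is a majorant. Let $u=u_0+tu_1+t^2u_2$ have scalar
or matrix coefficients. Write $u\prec m$ if, for each monomial in the
$z_e$, the coefficients of that monomial satisfy
\begin{equation*}
\Vert u_0\Vert\le m_0,\qquad \Vert u_1\Vert^2\le m_0m_2,\qquad
\Vert u_2\Vert\le m_2 .
\end{equation*}
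Clearly $u\prec m\preceq m'$ implies $u\prec m'$. For a scalar $y$ with
$y_1=0$, the relation $y\prec m$ means $-m\preceq y\preceq m$.

\begin{lemma}\label{lem:major}
If $u\prec m$ and $u'\prec m'$, then $u+u'\prec m+m'$ and $uu'\prec2mm'$.
\end{lemma}

\begin{proof}
The first assertion follows from the Cauchy-Schwarz inequality. It reduces
the second to the case of single monomials. Put $P=m_0m_0'$ and
$Q=m_0m_2'+m_2m_0'$, so that $mm'=P+t^2Q$. The three coefficients of $uu'$
have norms at most
\begin{gather*}
P,\qquad
\sqrt P\,\big(\sqrt{m_0m_2'}+\sqrt{m_2m_0'}\big)\le\sqrt{2PQ},\\
Q+\sqrt{m_0m_2m_0'm_2'}\le\tfrac32Q .\qedhere
\end{gather*}
\end{proof}

\subsection{Squaring}
We now produce matrix coefficients which vanish at a prescribed element and
dominate the whole family elsewhere. The symbol $\emptyset$ stands for
prescribing no element.

\begin{proposition}\label{prop:square}
Let $H$ be affinely proper. There exist a polynomial family
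$\sigma:H\to\GL_d(\R[t])$, a function $\Delta\ge0$ tending to infinity on
$H$, and a matrix $\Theta$ with $\Theta^2=\one$, with the following
property. For each $h\in H\sqcup\{\emptyset\}$ there are a linear form
$\ell_h$ on $\Mat_d(\R)$, a function $P_h$ on $H$ and a constant $C_h$ such
that:
\begin{enumerate}
\item $\ell_h(\sigma(g))=P_h(g)\big(1+t^2\Delta(g)\big)$ for all $g\in H$;
\item $P_h(g)=0$ if $g=h$, $P_h(g)\ge1$ otherwise, and $P_h$ tends to
infinity;
\item $\sigma(g)\prec C_h\,\ell_h(\sigma(g))$ for $g\neq h$;
\item $\sigma(g)(-t)=\Theta\,\sigma(g)(t)\,\Theta$, and
$\ell_h(\Theta u\Theta)=\ell_h(u)$ for all $u$.
\end{enumerate}
If the action of $H$ has integer coefficients, then so do $\sigma$ and
$\ell_h$.
\end{proposition}

\begin{proof}
Put
\begin{equation*}
\theta(g):=\begin{bmatrix}L_g&b_g\\0&1\end{bmatrix},\qquad
\theta(\emptyset):=0,\qquad
\sigma:=\theta\otimes\theta\otimes T\otimes T .
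\end{equation*}
The representation $\theta$ is faithful, and $\Vert\theta\Vert$ tends to
infinity because $\Vert b_g\Vert$ does. So the function
$q_h(g):=\Vert\theta(g)-\theta(h)\Vert^2$ satisfies
\begin{equation}\label{eq:q}
q_h(g)\ge c_h\Vert\theta(g)\Vert^2\qquad(g\ne h)
\end{equation}
for some $c_h>0$. One entry of $\theta$ is constantly $1$, so $q_h$ is a
linear combination of entries of $\theta\otimes\theta$. The sum of the
squares of the entries of $T$ is
$2\Vert\tau\Vert^2+t^2\Vert\upsilon\Vert^2$, and it is a sum of entries of
$T\otimes T$. Choose an integer $\kappa\ge1/c_h$. Multiplying these two
expressions defines a linear form $\ell_h$ with
\begin{equation*}
\ell_h(\sigma)=\kappa\,q_h\,
\big(2\Vert\tau\Vert^2+t^2\Vert\upsilon\Vert^2\big).
\end{equation*}
This is (1), with $P_h=2\kappa q_h\Vert\tau\Vert^2$ and $\Delta=D^2/2$. The
function $\Delta$ tends to infinity by Lemma~\ref{lem:exterior}. Since
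$\Vert\theta\Vert,\Vert\tau\Vert\ge1$, inequality~\eqref{eq:q} gives (2).

Up to absolute constants, the norms of $\sigma_0,\sigma_1,\sigma_2$ are at
most
\begin{equation*}
\Vert\theta\Vert^2\Vert\tau\Vert^2,\qquad
\Vert\theta\Vert^2\Vert\tau\Vert\,\Vert\upsilon\Vert,\qquad
\Vert\theta\Vert^2\Vert\upsilon\Vert^2 .
\end{equation*}
So \eqref{eq:q} also gives (3).

Conjugation by the block matrix $S=\operatorname{diag}(\one,-\one)$ changes
the sign of $t$ in $T$. Take $\Theta=\one\otimes\one\otimes S\otimes S$.
The form $\ell_h$ involves only entries with the same row and column
indices in the third tensor factor as in the fourth. Conjugation by
$\Theta$ fixes such entries, which proves (4).
\end{proof}

\section{Graph-wreath products}\label{sec:gw}

\subsection{Reduced words}\label{sec:words}
Let $X$ be the vertex set of $\Gr$. The {\em graph product\/} $A_\Gr$ is
generated by copies $A_x$ of $A$, for $x\in X$, subject to the relations
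that $A_x$ and $A_y$ commute when $x$ and $y$ are adjacent. The group $\pi$
permutes these copies, and
\begin{equation*}
A\wr_\Gr\pi:=A_\Gr\rtimes\pi .
\end{equation*}
This group contains $A$ and $\pi$, so one implication of the Theorem is
clear. From now on $A$ and $\pi$ are affinely proper.

Call two vertices {\em separated\/} if they are distinct and not adjacent.
A {\em syllable\/} is a pair $(x,a)$ with $x\in X$ and
$a\in A\setminus\{1\}$, regarded as an element of $A_x$. A nonempty word
\begin{equation}\label{eq:word}
w=(x_r,a_r)\cdots(x_1,a_1)
\end{equation}
is {\em reduced\/} if, between any two successive occurrences of a vertex
$x$, there is a vertex separated from $x$. Every nontrivial element of
$A_\Gr$ is represented by a reduced word. Indeed a shortest word is
reduced, since otherwise two of its syllables could be merged.

\subsection{Passing to finite index}
The group $\pi$ is finitely generated and linear, hence residually finite
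by Malcev's theorem~\cite{Malcev}. Choose a finite set of representatives
for the orbits of vertices. Only finitely many nontrivial elements move one
of them a distance at most $2$. Replace $\pi$ by a normal subgroup of
finite index avoiding these elements. This replaces $A\wr_\Gr\pi$ by a
subgroup of finite index.

Now $\pi$ acts freely, and distinct vertices in one orbit are at distance
greater than $2$. Write $X=\pi\times I$ with $I$ finite. For $i,j\in I$
there is at most one $h\in\pi$ such that $(h,j)$ is equal or adjacent to
$(1,i)$. Denote it by $h_{ij}$, and put $h_{ij}=\emptyset$ if there is
none. In particular $h_{ii}=1$.

Adjoin an index $0$ to $I$, obtaining $I^+$, and put
$h_{0i}=h_{i0}=\emptyset$ for $i\in I$. We regard $*=(1,0)$ as an auxiliary
vertex, separated from every vertex of $X$. It carries no group.

\subsection{The vertex group}
Apply Proposition~\ref{prop:square} to $A$ with $h=1$. Denote the resulting
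data by $\sigma,\Delta,\Theta,\ell,P$, and put $U=\Mat_d(\R)$. Write
\begin{equation*}
G(a):=\ell(\sigma(a))=P(a)\big(1+t^2\Delta(a)\big).
\end{equation*}
Then $\ell(\one)=0$, and $G(a)\succeq1$ for $a\ne1$. By
Proposition~\ref{prop:square}(3) and Lemma~\ref{lem:major}, there is an
integer $C\ge1$ such that
\begin{equation}\label{eq:C}
(\sigma(a)-\one)\,\xi\prec C\,G(a)\,m,\qquad
\ell\big((\sigma(a)-\one)\,\xi\big)\prec C\,G(a)\,m
\end{equation}
whenever $a\ne1$, $m$ is a majorant, and either $\xi\prec m$ or
$\xi=m\one$. Fix
\begin{equation*}
\lambda:=18C^2 .
\end{equation*}

\subsection{The couplings}
Apply Proposition~\ref{prop:square} to $\pi$, and denote the resulting data
by $\sigma',\Delta',\ell'_h,P'_h$, with matrices of size $d'$. Let
$V=\Mat_{d'}(\R)^{I^+}$. The group $\pi$ acts on $V[t]$ through left
multiplication by $\sigma'$. Let $v_j\in V$ have the identity matrix in the
$j$-th place and zero elsewhere. For $i\in I^+$ define
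\begin{equation*}
f_i\big((u_j)_{j}\big):=13\lambda\,(1+3t^2)
\sum_{j\,:\,(i,j)\ne(0,0)}\ell'_{h_{ij}}(u_j).
\end{equation*}
For $x=(g,i)$ put $v_x=\sigma'(g)v_i$ and $f_x=f_i\circ\sigma'(g)^{-1}$.
The {\em couplings\/} are the polynomials
\begin{equation*}
b_{xy}(t):=f_x(v_y),\qquad x,y\in X\cup\{*\}.
\end{equation*}
They vanish if $x$ and $y$ are equal or adjacent. If $x=(g,i)$ and
$y=(h,j)$ are separated, then
\begin{equation*}
b_{xy}(t)=13\lambda\,P'_{h_{ij}}(g^{-1}h)\,(1+3t^2)
\big(1+t^2\Delta'(g^{-1}h)\big).
\end{equation*}
Accordingly, for each separated ordered pair $e=(x,y)$, define numbers
$\zeta_e,\delta_e$ by
\begin{equation}\label{eq:coupling}
b_e(t)=\lambda+\zeta_e\,(1+\delta_et^2)\pmod{t^3}.
\end{equation}

\begin{lemma}\label{lem:couplings}
The couplings have the following properties.
\begin{enumerate}
\item $\zeta_e\ge12\lambda$ and $\delta_e\ge3$ for every separated pair $e$.
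\item For fixed $y$, both $\zeta_{xy}$ and $\delta_{xy}$ tend to infinity
on the set of vertices $x$ separated from $y$.
\item There is $C'$ such that, at $t=0$ and for all $x\in X$,
\begin{equation*}
\Vert v_x\Vert\le C'\,b_{*x}(0),\qquad \Vert f_x\Vert\le C'\,b_{x*}(0).
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\lambda+\zeta_e=13\lambda P'_{h_{ij}}(g^{-1}h)$ and
$\delta_e\ge3+\Delta'(g^{-1}h)$. This gives (1) and (2). For $x=(g,i)$, the
norms in (3) are bounded by constant multiples of $\Vert\sigma_0'(g)\Vert$
and $\Vert\sigma_0'(g^{-1})\Vert$. Apply
Proposition~\ref{prop:square}(3) with $h=\emptyset$.
\end{proof}

\subsection{The representation}
Put $E=U^I\oplus V$. Let $\pi$ act trivially on $U^I$, and extend each
$f_x$ by zero on $U^I$. Write $\mathbf e_i$ for the $i$-th $U$-component of
$\mathbf e\in E$. For $x=(g,i)\in X$ define
\begin{align*}
\iota_x&:U[t]\to E[t], &
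\iota_x(u)&=(u\text{ in the $i$-th place})+\ell(u)\,v_x,\\
\varphi_x&:E[t]\to U[t], &
\varphi_x(\mathbf e)&=\mathbf e_i+f_x(\mathbf e)\,\one .
\end{align*}
Write $x\sim y$ if $x$ and $y$ lie in the same $\pi$-orbit. Then
\begin{equation}\label{eq:pairing}
\varphi_x\iota_y(u)=
\begin{cases}
u+b_{xy}\,\ell(u)\,\one&\text{if }x\sim y,\\
b_{xy}\,\ell(u)\,\one&\text{otherwise.}
\end{cases}
\end{equation}
In particular $\varphi_x\iota_x$ is the identity. If $x$ and $y$ are
adjacent, they lie in different orbits, so $\varphi_x\iota_y=0$.

Let the syllable $(x,a)$ act on $E[t]$ by
\begin{equation*}
\rho(x,a):=\mathrm{id}+\iota_x\circ(\sigma(a)-\one)\circ\varphi_x,
\end{equation*}
where $\sigma(a)-\one$ acts by left multiplication. Since
$\varphi_x\iota_x$ is the identity, this is a representation of $A_x$. The
representations at adjacent vertices commute. An element $g\in\pi$
conjugates $\rho(x,a)$ to $\rho(gx,a)$. We obtain a polynomial family
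\begin{equation*}
\rho:A\wr_\Gr\pi\longrightarrow\GL(E[t]).
\end{equation*}

\section{Positivity}\label{sec:pos}

Throughout this section, $w$ is a fixed reduced word as
in~\eqref{eq:word}.

\subsection{The recurrence}
Apply the syllables of $w$ to $\mathbf e\in E$ one at a time.
By~\eqref{eq:pairing},
\begin{equation}\label{eq:orbit}
\rho(w)\,\mathbf e=\mathbf e+\sum_{k=1}^r\iota_{x_k}(u_k),
\end{equation}
where
\begin{equation}\label{eq:rec}
\begin{aligned}
p_k&=\alpha_k+\sum_{j<k}b_{x_kx_j}\,y_j, &\qquad
\xi_k&=\varepsilon_k+\sum_{j<k,\ x_j\sim x_k}u_j,\\
u_k&=(\sigma(a_k)-\one)(p_k\one+\xi_k), &
y_k&=\ell(u_k).
\end{aligned}
\end{equation}
The {\em sources\/} are $\alpha_k=f_{x_k}(\mathbf e)$ and
$\varepsilon_k=\mathbf e_i$, where $i$ indexes the orbit of $x_k$.

We study~\eqref{eq:rec} formally, modulo $t^3$. For each separated pair $e$
replace $b_e$ by $\lambda+z_e$, where $z_e$ is an indeterminate. The other
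couplings remain zero. Call a $U$-valued expression $u$ {\em even\/} if
$u(-t)=\Theta u(t)\Theta$.

\begin{lemma}\label{lem:main}
Suppose each $\alpha_k$ is a majorant, each $\varepsilon_k$ is even, and
$\varepsilon_k\prec\alpha_k/\lambda$. Then $p_k$ and $y_k$ are majorants,
and
\begin{equation*}
\tfrac12\,G(a_k)\,p_k\;\preceq\;y_k\;\preceq\;2\,G(a_k)\,p_k,
\qquad u_k\prec4C\,y_k .
\end{equation*}
The same holds with $t$ set equal to zero, without the hypothesis of
evenness.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:square}(4) and induction, every $u_k$ is even and
every $y_k$ is an even function of $t$. This is the only use of evenness.

Assume the conclusion for all indices less than $k$. Then $p_k$ is a
majorant. We claim that
\begin{equation}\label{eq:sameorbit}
\sum_{j<k,\ x_j\sim x_k}y_j\;\preceq\;\frac2\lambda\,p_k .
\end{equation}
A vertex in the orbit of $x_k$ is either separated from $x_k$ or equal to
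it. The terms of the first kind sum to at most $p_k/\lambda$, by the
definition of $p_k$.

Suppose $x_j=x_k$ with $j<k$. Since $w$ is reduced, there is an index
$i(j)$, after $j$ and before the next occurrence of this vertex, with
$x_{i(j)}$ separated from $x_k$. The indices $i(j)$ are distinct and less
than $k$. By induction,
\begin{equation*}
y_{i(j)}\succeq\tfrac12\,p_{i(j)}\succeq\tfrac12\,\lambda\,y_j\succeq y_j .
\end{equation*}
The terms $y_{i(j)}$ sum to at most $p_k/\lambda$. This
proves~\eqref{eq:sameorbit}.

It follows that
\begin{equation*}
\xi_k\prec\frac{\alpha_k}\lambda+\frac{8C}\lambda\,p_k
\preceq\frac{9C}{\lambda}\,p_k=\frac{p_k}{2C}.
\end{equation*}
Since $\ell(\sigma(a_k)-\one)=G(a_k)$, inequality~\eqref{eq:C} gives
\begin{equation*}
y_k-G(a_k)\,p_k=\ell\big((\sigma(a_k)-\one)\,\xi_k\big)
\prec\tfrac12\,G(a_k)\,p_k .
\end{equation*}
The left side has no term linear in $t$, so the bounds on $y_k$ follow.
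Finally~\eqref{eq:C} gives $u_k\prec2C\,G(a_k)\,p_k\preceq4C\,y_k$.
\end{proof}

\subsection{Chains}
Take the formal sources $\alpha_k=\lambda+z_{x_k*}$ and $\varepsilon_k=0$,
which correspond to $\mathbf e=v_*$. Put
\begin{equation*}
N=N_0+t^2N_2:=\sum_{k=1}^r(\lambda+z_{*x_k})\,y_k .
\end{equation*}
By Lemma~\ref{lem:main}, $N_0$ and $N_2$ are polynomials in the $z_e$ with
nonnegative coefficients.

A {\em chain\/} in $w$ is a nonempty sequence of indices
$c=(k_1<\dots<k_m)$ in which consecutive vertices $x_{k_i},x_{k_{i+1}}$ are
separated. Its {\em syllables\/} are the $(x_{k_i},a_{k_i})$. Its
{\em edges\/} are the $m+1$ separated pairs
\begin{equation*}
(x_{k_1},*),\quad(x_{k_2},x_{k_1}),\quad\dots,\quad(*,x_{k_m}).
\end{equation*}
Products over edges $e$ and syllables $(x,a)$ of a chain count repetitions.
Iterating the bounds of Lemma~\ref{lem:main} yields
\begin{equation}\label{eq:sandwich}
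\sum_c\prod_e\frac{\lambda+z_e}2\prod_{(x,a)}G(a)
\;\preceq\;N\;\preceq\;
\sum_c\prod_e2(\lambda+z_e)\prod_{(x,a)}G(a).
\end{equation}
Define
\begin{equation*}
\omega(c):=\prod_e\frac{\lambda+\zeta_e}2\prod_{(x,a)}P(a),\qquad
\Omega(w):=\sum_c\omega(c).
\end{equation*}
Thus $\Omega(w)\le N_0(\zeta)$. Let $\mu(w)$ be the largest number of
occurrences of a single vertex in $w$.

\begin{lemma}\label{lem:Omega}
We have $\Omega(w)\ge2^{\mu(w)}$, and $\Omega$ tends to infinity on the set
of reduced words.
\end{lemma}

\begin{proof}
Interleave the occurrences of a most frequent vertex with vertices
separated from it. This gives a chain with at least $\mu(w)$ edges, each
contributing a factor at least $2$ to $\omega$. So a bound on $\Omega(w)$
bounds $\mu(w)$.

Each syllable $(x,a)$ of $w$ forms a chain by itself. So a bound on
$\Omega(w)$ also bounds $\zeta_{x*}$ and $P(a)$, which confines the
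syllables to a finite set. Only finitely many words remain.
\end{proof}

\section{Properness}\label{sec:proper}

By~\eqref{eq:orbit}, the matrix coefficient $f_*(\rho(w)v_*)$ is obtained
from $N$ by the substitution $z_e=\zeta_e(1+\delta_et^2)$
of~\eqref{eq:coupling}. Hence
\begin{equation}\label{eq:coefficient}
f_*\big(\rho(w)v_*\big)=N_0(\zeta)\,\big(1+t^2\,\Phi(w)\big)\pmod{t^3},
\end{equation}
where $\Phi=\Phi'+\Phi''$ is the sum of the nonnegative quantities
\begin{equation*}
\Phi'(w):=\frac1{N_0(\zeta)}\sum_e\delta_e\,\zeta_e\,
\frac{\partial N_0}{\partial z_e}(\zeta),\qquad
\Phi''(w):=\frac{N_2(\zeta)}{N_0(\zeta)} .
\end{equation*}
We show that $N_0(\zeta)$ controls the norm of $\rho_0(w)$, and that $\Phi$
tends to infinity.

\subsection{The norm at $t=0$}

\begin{lemma}\label{lem:norm}
There is a constant $C''$ such that
$\Vert\rho_0(w)\Vert\le C''N_0(\zeta)$ for every reduced word $w$.
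\end{lemma}

\begin{proof}
Set $t=0$, and let $\mathbf e\in E$ be a unit vector. Choose
$0<\eta\le1/2$ with $\eta C'\le1/2$. By Lemma~\ref{lem:couplings}(3), the
sources belonging to $v_*\pm\eta\,\mathbf e$ satisfy
\begin{equation*}
\alpha_k\ge\tfrac12\,b_{x_k*}(0)\ge\tfrac12\lambda,\qquad
\Vert\varepsilon_k\Vert\le\tfrac12\le\alpha_k/\lambda .
\end{equation*}
Apply Lemma~\ref{lem:main} and evaluate at $z=\zeta$. The corresponding
solutions satisfy $\Vert u_k^\pm\Vert\le4Cy_k^\pm$.

The recurrence is linear in the sources. So $y_k^++y_k^-=2y_k$, where $y_k$
belongs to $v_*$. The solution belonging to $\mathbf e$ is
$(u_k^+-u_k^-)/2\eta$, and its norm is therefore at most $4Cy_k/\eta$.

By Lemma~\ref{lem:couplings}(3), $\Vert\iota_x\Vert$ is at most a constant
times $b_{*x}(0)$. Now~\eqref{eq:orbit} bounds
$\Vert\rho_0(w)\mathbf e-\mathbf e\Vert$ by a constant times
$\sum_kb_{*x_k}(0)\,y_k=N_0(\zeta)$. Since $N_0(\zeta)\ge1$, the lemma
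follows.
\end{proof}

\subsection{The second derivative}
The two sides of~\eqref{eq:sandwich} differ by a factor exponential in the
length of a chain, so we cannot simply differentiate them. Instead we use
the positivity of the coefficients of $N_0$.

\begin{proposition}\label{prop:growth}
The function $\Phi$ tends to infinity on the set of reduced words.
\end{proposition}

\begin{proof}
Fix $M\ge1$ and suppose $\Phi(w)\le M$. Put
\begin{equation*}
\tilde\zeta_e:=\zeta_e\exp(-\delta_e),\qquad
R_e:=\frac{\lambda+\zeta_e}{4(\lambda+\tilde\zeta_e)} .
\end{equation*}
By Lemma~\ref{lem:couplings}(1), $R_e\ge2$. By
Lemma~\ref{lem:couplings}(2), $R_{xy}$ tends to infinity in $x$ for each
fixed $y$. For a chain $c$ put
\begin{equation*}
R(c):=\prod_eR_e,\qquad\Delta(c):=\sum_{(x,a)}\Delta(a).
\end{equation*}

The terms of $N_0(\zeta)$, divided by their sum, define a probability
measure on monomials $\prod z_e^{n_e}$. The mean of $\sum\delta_en_e$ for
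this measure is $\Phi'(w)$. Jensen's inequality gives
\begin{equation*}
N_0(\tilde\zeta)\ge\exp(-\Phi'(w))\,N_0(\zeta).
\end{equation*}
Write $K=\exp M$ and $\Omega=\Omega(w)$. Using both sides
of~\eqref{eq:sandwich}, we obtain
\begin{equation}\label{eq:first}
\Omega\le N_0(\zeta)\le K\,N_0(\tilde\zeta)\le
K\sum_c\frac{\omega(c)}{R(c)} .
\end{equation}
In particular $N_0(\zeta)\le K\Omega$. The coefficient of $t^2$ in the
lower bound of~\eqref{eq:sandwich} then gives
\begin{equation}\label{eq:second}
\sum_c\omega(c)\,\Delta(c)\le N_2(\zeta)\le M\,N_0(\zeta)\le MK\,\Omega .
\end{equation}

Call a chain {\em small\/} if $R(c)\le4K$ and $\Delta(c)\le4MK^2$. The
chains violating the first condition contribute at most $\Omega/4$ to the
right side of~\eqref{eq:first}. By~\eqref{eq:second}, so do the chains
violating the second. Therefore
\begin{equation}\label{eq:small}
\Omega\le2K\sum_{c\text{ small}}\omega(c).
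\end{equation}

A small chain has at most $m_0:=\lceil\log_24K\rceil$ edges, each with
$R_e\le4K$. Its first vertex therefore lies in a finite set, and each
vertex confines the next one to a finite set. So all its vertices lie in a
finite set $F\subset X$ depending only on $M$. Since $\Delta$ tends to
infinity on $A$, its group elements also lie in a finite set depending only
on $M$. Hence $\omega(c)$ is bounded on small chains, in terms of $M$.

At most $\vert F\vert\,\mu(w)$ syllables of $w$ have their vertex in $F$.
Thus~\eqref{eq:small} and Lemma~\ref{lem:Omega} imply
\begin{equation*}
2^{\mu(w)}\le\Omega(w)\le C_M\big(1+\vert F\vert\,\mu(w)\big)^{m_0},
\end{equation*}
with $C_M$ depending only on $M$. This bounds $\mu(w)$, and then
$\Omega(w)$. By Lemma~\ref{lem:Omega}, only finitely many reduced words $w$
are possible.
\end{proof}

\subsection{Conclusion of the proof}
The vector $v_*$ and the form $f_*$ do not depend on $w$.
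By~\eqref{eq:coefficient}, there is thus a constant $C'''$ with
\begin{equation*}
N_0(\zeta)\,\Phi(w)\le
C'''\big(\Vert\rho_0(w)\Vert+\Vert\rho_1(w)\Vert+\Vert\rho_2(w)\Vert\big).
\end{equation*}
Lemma~\ref{lem:norm} and Proposition~\ref{prop:growth} now show that
$(\Vert\rho_1\Vert+\Vert\rho_2\Vert)/\Vert\rho_0\Vert$ tends to infinity on
$A_\Gr$. By Lemma~\ref{lem:jets}, $A_\Gr$ acts properly on the space $J$
attached to $\rho$. Moreover $f_*(v_*)=0$ while $N_0(\zeta)>0$ for every
reduced word. So $\rho_0$ is faithful on $A_\Gr$.

Let $\pi$ act faithfully and properly on $\R^n$. Then $A\wr_\Gr\pi$ acts
affinely on
\begin{equation*}
\R^n\times E\times J,
\end{equation*}
through $\pi$ on the first factor, by $\rho_0$ on the second, and on jets
in the third. The first two factors make this action faithful.

Suppose $wg$, with $w\in A_\Gr$ and $g\in\pi$, moves a given compact set to
meet itself. The first factor confines $g$ to a finite set. For each such
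$g$, the third factor confines $w$ to a finite set. Hence the action is
proper.

If the actions of $A$ and $\pi$ have integer coefficients, then $\rho$
takes values in a group $\GL_N(\Z[t])$. The action just constructed then
has integer coefficients as well. This proves the Theorem. \qed

\section{Closed aspherical manifolds}\label{sec:davis}

\subsection{The reflection group trick}
We recall the construction from Davis~\cite{Davis} and
\cite[\S11.1]{DavisBook}. Let $Y$ be a compact aspherical PL manifold with
nonempty boundary, and let $L$ be a flag triangulation of $\partial Y$. Let
$W_L$ be the right-angled Coxeter group of $L$. Glue copies of $Y$, indexed
by $W_L$, along the cells dual to the vertices of $L$. Let $M$ be the
quotient of the result by a torsion-free subgroup of finite index in $W_L$.
Davis proves:
\begin{itemize}
\item $M$ is a closed aspherical manifold which retracts onto $Y$;
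\item $\pi_1(M)$ has finite index in $W_{\tilde L}\rtimes\pi_1(Y)$, where
$\tilde L$ is the preimage of $L$ in the universal cover of $Y$, and
$W_{\tilde L}$ is its right-angled Coxeter group.
\end{itemize}

\begin{proof}[Proof of the Corollary]
The groups $\pi_1(Y)$ and $\pi_1(M)$ are torsion-free, so their proper
actions are free. Hence each of $Y$ and $M$ is homotopy equivalent to a
complete affine manifold exactly when its fundamental group is affinely
proper.

Let $\Gr$ be the $1$-skeleton of $\tilde L$. It is locally finite, and
$\pi_1(Y)$ acts on it freely with finitely many orbits of vertices. Since
\begin{equation*}
W_{\tilde L}\rtimes\pi_1(Y)=(\Z/2)\wr_\Gr\pi_1(Y),
\end{equation*}
the Theorem shows that $\pi_1(M)$ is affinely proper if $\pi_1(Y)$ is. The
converse holds because $\pi_1(Y)$ embeds in $\pi_1(M)$.
\end{proof}

\subsection{Examples}
A finite aspherical complex is homotopy equivalent to a regular
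neighborhood of itself in a Euclidean space. So the Corollary applies to
every affinely proper group $\pi$ with a finite classifying space.

By Milnor's theorem, $\pi$ may be any torsion-free virtually polycyclic
group, such as a lattice in the Heisenberg group. In that case $\pi_1(M)$
is not virtually special, since nilpotent subgroups of right-angled Artin
groups are abelian.

One may also take $\pi=\Z^2\rtimes F$, where $F\subset\SL_2(\Z)$ is free of
finite index. This group acts properly on $\R^2\times\R^3$, by its natural
action on the first factor and through a proper affine action of
$F$~\cite{Margulis} on the second. The pair $(\pi,\Z^2)$ has relative
property~(T) (see~\cite{BHV}), so $\pi_1(M)$ does not have the Haagerup
property.

Finally, $\pi_1(M)$ again has a finite classifying space, so the
construction can be iterated.

\end{document}
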